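\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Im}{\operatorname{Im}}
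\renewcommand{\Re}{\operatorname{Re}}

\title[Positive solutions of polynomial curvature equations]
{Positive solutions of polynomial curvature equations:\\ a priori estimates, uniqueness and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The large volume Kobayashi--Hitchin correspondences of Leung and of Dervan--McCarthy--Sektnan concern families of solutions that are assumed to be uniformly bounded. We deduce this bound from positivity, in any rank. A bundle that carries positive $P$-critical metrics at arbitrarily large volume is slope semistable. If its graded object is locally free, the solutions are unique up to automorphisms, their connections converge smoothly, and the bundle, if simple, is asymptotically $P$-stable. On surfaces the Griffiths form of $P$-positivity is enough. On threefolds $P$-positivity is enough for a generic central charge and for the dHYM equation. In any dimension we treat Leung's equation for $P$-positive metrics with semipositive curvature, and all polynomial central charges under quantitative lower bounds. No upper bound on the curvature is ever assumed. On surfaces we also obtain a slope inequality at finite volume in every rank, and we show that equivariant $P$-stability does not imply $P$-stability.
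\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the Kobayashi--Hitchin correspondence \cite{Don,UY}, the implication from existence to stability is the easy one. For equations that are polynomial in the curvature, such as Leung's almost Hermite--Einstein equation \cite{Leung}, the $Z$-critical equations of Dervan, McCarthy and Sektnan \cite{DMS}, and the $P$-critical equations of Delloque, Napame, Scarpa and Tipler \cite{DNST}, it is much less well understood. When the K\"ahler form is $k\omega$ with $k$ large, solutions can be constructed by perturbing a Hermite--Einstein metric. An arbitrary solution, however, might have curvature of size $k$ or more on part of the manifold. There the equation is a strongly coupled, fully nonlinear system for which no maximum principle is available. Accordingly, \cite{Leung} and \cite{DMS} deduce stability only from a uniformly bounded family of solutions.

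The condition that the moment map picture singles out is positivity, and the conjectures in the subject are phrased in those terms \cite{KS,DNST}. The purpose of this paper is to prove that at large volume positivity forces the bound.

\subsection{Large volume families and positivity}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq2$ and $E\to X$ a holomorphic vector bundle of rank $r$. We write $\F(h)=\frac{\I}{2\pi}F(h)$ for the normalised curvature of a Hermitian metric, and $\mu(S)=c_1(S)\cdot[\omega]^{n-1}/\rk S$. Let $P(x)=\sum_{j=0}^n\gamma_j\wedge x^j/j!$, where $\gamma_j$ is a closed real $(n-j,n-j)$-form. As in \cite{DNST}, a metric is \emph{$P$-critical} if $P(\F(h))=0$, and we set $P_X(S)=\sum_j[\gamma_j]\cdot\ch_j(S)$ for a coherent sheaf $S$.

\begin{definition}\label{def:family}
A \emph{large volume family} is a family $P_k$ of such polynomials, with $P_{k,X}(E)=0$, for which the coefficients of
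\[
p(y)\coloneqq k^{-n}P_k(ky)=\sum_{j=0}^np_j\wedge y^j
\]
satisfy, in every $C^l$ norm and with $\eps=1/k$,
\[
p_0=-\eps\lambda\,\omega^n+O(\eps^2),\qquad p_j=c_j\,\omega^{n-j}+O(\eps)\quad(j\geq1).
\]
Here $\lambda$ is a smooth function, the $c_j$ are real numbers, and $c_1=1$. The \emph{leading polynomial} is $p_\infty(y)=\sum_{j\geq1}c_j\omega^{n-j}\wedge y^j$. The bundle is \emph{asymptotically $P$-stable} if each saturated subsheaf $S$ with $0<\rk S<r$ has $P_{k,X}(S)<0$ for large $k$.
\end{definition}

Up to a positive factor, every polynomial central charge of \cite{DMS} defines a large volume family. Two examples are the deformed Hermitian Yang--Mills (dHYM) equation
\begin{equation}\label{eq:dhym}
\Im\big(\e^{-\I\theta_k}(k\omega+\I\F(h))^n\big)=0,\qquad\theta_k=\arg\int_X\Tr(k\omega+\I\F(h))^n,
\end{equation}
and, when $[\omega]=c_1(L)$, Leung's equation
\begin{equation}\label{eq:leung}
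\big[\e^{k\omega+\F(h)}\wedge\mathrm{Td}(X,\omega)\big]^{(n,n)}=\frac{\chi(E\otimes L^k)}{r\,L^n}\,\omega^n\otimes\Id_E .
\end{equation}
For \eqref{eq:leung}, asymptotic $P$-stability is Gieseker stability.

Put $Y=\eps\F(h)$, so that the $P_k$-critical equation reads $p(Y)=0$. At each point, define a Hermitian form on $\End E$-valued $(1,0)$-forms by
\begin{equation}\label{eq:form}
\langle\xi,\zeta\rangle_Y\,\omega^n=\sum_{j\geq1}\ \sum_{a+b=j-1}p_j\wedge\I\Tr\big(Y^a\wedge\xi\wedge Y^b\wedge\zeta^*\big).
\end{equation}
The metric is \emph{$P_k$-positive}, in the sense of \cite{DMS,KS,DNST}, if this form is positive definite. It is \emph{Griffiths $P_k$-positive} if the form is positive on non-zero decomposable tensors; this is the ellipticity condition of \cite{CG}. For a unit vector $v\in E$ we write $Y_v$ for the real $(1,1)$-form $h(Yv,v)$. Given a constant $C_0$, we also consider the lower bounds
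\begin{align}
Y_v&\geq-C_0\,\omega&&\text{for all unit vectors }v,\tag{L}\label{L}\\
\langle\xi,\xi\rangle_Y&\geq\frac{|\xi|^2}{C_0(1+|Y|)}&&\text{for all }\xi.\tag{Q}\label{Q}
\end{align}

\begin{definition}\label{def:adm}
Fix $C_0$ and one of the following four settings. A $P_k$-critical metric $h$ is \emph{admissible} if it satisfies the corresponding condition.
\begin{enumerate}
\item[(a)] $n=2$, and $h$ is Griffiths $P_k$-positive.
\item[(b)] $n=3$, $c_3\neq0$, $c_2^2\notin\{3c_3,4c_3\}$, and $h$ is $P_k$-positive.
\item[(c)] $p_\infty(y)=\frac1n((\omega+y)^n-\omega^n)$, and $h$ is $P_k$-positive and satisfies \eqref{L}.
\item[(d)] $h$ satisfies \eqref{Q}, and either $h$ satisfies \eqref{L} or each $p_j$ is a constant multiple of $\omega^{n-j}$.
\end{enumerate}
\end{definition}

Setting (b) contains the dHYM equation on threefolds, with any $B$-field and any Todd correction, since then $c_2=0$ and $c_3=-1/3$. Setting (c) contains \eqref{eq:leung} and Pingali's vector bundle Monge--Amp\`ere equation \cite{Pin} on $E\otimes L^k$. There \eqref{L} holds as soon as the metric on $E\otimes L^k$ is Griffiths semipositive. In (d), the weight $1+|Y|$ is chosen so that, for \eqref{eq:dhym} on a line bundle, \eqref{Q} follows from $P_k$-positivity. None of these conditions bounds the curvature from above.

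\subsection{A priori estimates, uniqueness and stability}

A slope semistable bundle is \emph{sufficiently smooth} if it has a filtration by subbundles whose quotients are slope stable bundles of slope $\mu(E)$. Their direct sum $\mathrm{Gr}(E)$ carries a metric whose Chern connection $\nabla_0$ satisfies $\F\wedge\omega^{n-1}=\lambda\,\omega^n\otimes\Id$, by \cite{UY} and a conformal change.

\begin{theorem}\label{thm:main}
Let $P_k$ be a large volume family for $E$.
\begin{enumerate}
\item There are constants $k_0$ and $C$, which depend on $E$ only through its Chern character, with the following property. If $E$ has an admissible $P_k$-critical metric for some $k\geq k_0$, then every non-zero subsheaf $S\subset E$ satisfies
\[
\mu(S)\leq\mu(E)+C/k .
\]
In particular, if such metrics exist for arbitrarily large $k$, then $E$ is slope semistable.
\end{enumerate}
Assume now that $E$ is sufficiently smooth, and let $h_k$ be admissible $P_k$-critical metrics for a sequence $k\to\infty$.
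\begin{enumerate}
\setcounter{enumi}{1}
\item The Chern connections of the $h_k$ converge in $C^\infty$, modulo unitary isomorphisms, to $\nabla_0$. In particular $\F(h_k)$ and all its covariant derivatives are uniformly bounded.
\item For large $k$, every admissible $P_k$-critical metric is the pull-back of $h_k$ by a holomorphic automorphism of $E$.
\item Each saturated subsheaf $S\subset E$ satisfies $P_{k,X}(S)\leq0$ for all large $k$ in the sequence. The inequality is strict unless $S$ is a holomorphic direct summand.
\end{enumerate}
\end{theorem}

Combined with the existence theorem of \cite{DMS}, this gives a correspondence with no boundedness hypothesis.

\begin{corollary}\label{cor:KH}
Let $P_k$ be the family defined by a polynomial central charge, or by \eqref{eq:leung}. Let $E$ be a simple bundle which is either slope unstable or sufficiently smooth. For $C_0$ large, the following are equivalent:
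\begin{enumerate}
\item $E$ is asymptotically $P$-stable;
\item $E$ has an admissible $P_k$-critical metric for every large $k$;
\item $E$ has an admissible $P_k$-critical metric for an unbounded set of $k$.
\end{enumerate}
For large $k$ the admissible solution is then unique up to scale.
\end{corollary}

For instance, in any dimension a simple, sufficiently smooth bundle is Gieseker stable exactly when, for large $k$, equation \eqref{eq:leung} has a $P_k$-positive solution that makes $E\otimes L^k$ Griffiths semipositive. On surfaces the corollary also applies to the dHYM system with the calibration constraint of Collins and Zhang \cite{CZ}; see Lemma~\ref{lem:CZ}.

We do not know whether $P_k$-positivity alone suffices for the dHYM equation when $n\geq4$. For semistable bundles that are not sufficiently smooth we claim nothing beyond part (1) of the theorem and the integral estimates behind it.

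\subsection{Surfaces at finite volume}

In part (4) of Theorem~\ref{thm:main}, the threshold for $k$ has to depend on $S$. Indeed, for a fixed quadratic polynomial, no bundle of rank at least three on a projective surface satisfies $P_X(S)<0$ for all proper saturated subsheaves (Proposition~\ref{prop:empty}). The same observation shows that equivariant $P$-stability does not imply $P$-stability, even in the presence of positivity for quotients. This settles a question raised in \cite[\S3.3]{DNST}. The following necessary condition does hold at finite volume, in every rank.

\begin{theorem}\label{thm:surface}
Let $n=2$ and $P(x)=\frac12x^2+\gamma_1\wedge x+\gamma_0$, and assume that $\eta=\gamma_1^2-2\gamma_0$ is a positive volume form. If $E$ has a Griffiths $P$-positive, $P$-critical metric, then
\[
\Big(\frac{c_1(Q)}{\rk Q}+[\gamma_1]\Big)\cdot\alpha\ \geq\ \Big(\alpha^2\int_X\eta\Big)^{1/2}
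\]
for every non-zero torsion-free quotient $Q$ of $E$ and every K\"ahler class $\alpha$. For a torus-equivariant bundle, this inequality holds for all quotients as soon as it holds for the equivariant ones.
\end{theorem}

\subsection{Earlier work and method}

Without a bound on the solutions, stability results were known for rank two bundles on surfaces \cite{Pin,Tak,KS}, and in symmetric situations such as the $SU(2)$-equivariant bundles of \cite{CZ}. For general bundles, uniqueness and the correspondence with stability were known near a given solution; see \cite[\S2.2]{DNST} and \cite{Del1}. Examples in \cite{BP,CG} show that positivity need not persist along a path of pointwise solutions.

Our proof has three steps. First we test \eqref{eq:form} on contractions of the curvature. On a solution the result is a Chern--Weil form, up to lower order terms. This gives an integral bound which is quadratic in the curvature where $|\F|\leq k$, and linear elsewhere. For the Hermite--Einstein equation the computation reduces to L\"ubke's inequality \cite{Lub}. Related inequalities appear in \cite{Pin} in rank two on surfaces, and in the calibration argument of \cite{JY} in rank one.

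Next we show that the solution is close in measure to a regular metric that solves the equation up to a finite dimensional error. Reductions of this kind near a polystable bundle are used in \cite{BS,DMS,Del1}. Here the metric has to be located starting from an $L^1$ estimate, and we do so with bounded functions of the metric, in the manner of \cite{UY,Sim}.

Finally we subtract from the Chern--Weil form its linearisation at the regular metric, and conclude that the two metrics coincide. This step is modelled on the relative entropy method for conservation laws \cite{Daf}.

\subsection*{Organisation of the paper}
Section~\ref{sec:pos} contains the pointwise inequalities and the proof of semistability. Section~\ref{sec:approx} describes metrics that are almost Hermite--Einstein in $L^1$. In Section~\ref{sec:reg} we prove the curvature estimate and complete the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:KH} and the results on surfaces are proved in Section~\ref{sec:app}.

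\section{\texorpdfstring{$P$}{P}-positivity and Chern--Weil forms}\label{sec:pos}

We identify forms of top degree with functions by dividing by $\omega^n$, and we integrate functions against $\omega^n$. For an endomorphism-valued $(1,1)$-form $D$ put
\[
K(D)=D\wedge\omega^{n-1},\qquad V(D)=\min(|D|,|D|^2),
\]
and write $K(h)=K(\F(h))$. The notation $f\lesssim g$ means that $f\leq Cg$ for large $k$, with $C$ independent of $k$ and of the solution. The letters $c$ and $C$ denote positive constants of this kind. Note that $V(D+D')\lesssim V(D)+V(D')$, and that $\eps|D|\leq\tau V(D)+\eps^2/\tau$ whenever $\eps\leq\tau$.

Until Section~\ref{sec:ss} we work at one point, in a coframe with $\omega=\I\sum dz_m\wedge d\bar z_m$. A \emph{solution} is then a self-adjoint endomorphism-valued $(1,1)$-form $Y$ with $p(Y)=0$. Admissibility makes sense for such $Y$.

\subsection{Two pointwise computations}

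Let $\iota_m$ and $\bar\iota_m$ be the contractions with $\partial/\partial\bar z_m$ and $\partial/\partial z_m$. Then $\iota_mY$ has type $(1,0)$, its adjoint is $\bar\iota_mY$, and $\Lambda=\I\sum_m\bar\iota_m\iota_m$ is the usual contraction with $\omega$. Define
\[
N(Y)=\sum_m\langle\iota_mY,\iota_mY\rangle_Y .
\]

\begin{lemma}\label{lem:identity}
If $p(Y)=0$, then for every endomorphism-valued $(1,0)$-form $\zeta$,
\begin{align}
\langle dz_m\otimes\Id,\zeta\rangle_Y&=\I\,dz_m\wedge\Tr(p'(Y)\wedge\zeta^*),\label{eq:id0}\\
\langle\iota_mY,\zeta\rangle_Y&=-\I\sum_{j=0}^{n-1}\iota_mp_j\wedge\Tr(Y^j\wedge\zeta^*),\label{eq:id1}\\
N(Y)&=-\sum_{j=0}^{n-1}\frac1{j+1}\,\Lambda p_j\wedge\Tr Y^{j+1}.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
The first identity is immediate from \eqref{eq:form}. Contracting the equation gives
\[
\sum_j\iota_mp_j\wedge Y^j+\sum_j\sum_{a+b=j-1}p_j\wedge Y^a\wedge\iota_mY\wedge Y^b=0.
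\]
Multiplying by $\I\zeta^*$ and taking the trace gives \eqref{eq:id1}.

Now take $\zeta=\iota_mY$, so that $(j+1)\Tr(Y^j\wedge\zeta^*)=\bar\iota_m\Tr Y^{j+1}$. The form $\iota_mp_j\wedge\Tr Y^{j+1}$ has degree $2n+1$ and therefore vanishes. Applying $\bar\iota_m$ to it, we find
\[
\iota_mp_j\wedge\bar\iota_m\Tr Y^{j+1}=\bar\iota_m\iota_mp_j\wedge\Tr Y^{j+1}.
\]
Summing over $m$ gives \eqref{eq:id2}.
\end{proof}

The lemma applies equally to $p_\infty$. Put $q(y)=\sum_{j=1}^{n-1}(n-j)c_j\,\omega^{n-j-1}\wedge y^j$. Since $\iota_m\omega=-\I\,dz_m$ and $\Lambda\omega^{n-j}=(n-j)(j+1)\omega^{n-j-1}$, the right-hand sides of \eqref{eq:id1} and \eqref{eq:id2} for $p_\infty$ are
\begin{equation}\label{eq:limit}
-dz_m\wedge\Tr(q(Y)\wedge\zeta^*)\qquad\text{and}\qquad N_\infty(Y)\coloneqq-\Tr(Y\wedge q(Y)).
\end{equation}

On surfaces a different argument needs only Griffiths positivity.

\begin{lemma}\label{lem:surface}
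Let $n=2$, and let $\Theta$ be a self-adjoint endomorphism-valued $(1,1)$-form with $\Theta^2=\eta\otimes\Id$ and $\Theta_v>0$ for all unit vectors $v$. Then $\Theta_v^2\geq\eta$ for all unit vectors $v$.
\end{lemma}

\begin{proof}
Choose $v$ to minimise $\Theta_v^2$, and take it as the first vector of a unitary basis. The first variation gives $\Theta_v\wedge\Theta_{1j}=0$ for $j\geq2$. Thus $\Theta_{1j}$ is primitive for the positive form $\Theta_v$, and $\Theta_{1j}\wedge\overline{\Theta_{1j}}\leq0$. Hence
\[
\eta=(\Theta^2)_{11}=\Theta_v^2+\sum_{j\geq2}\Theta_{1j}\wedge\overline{\Theta_{1j}}\leq\Theta_v^2.\qedhere
\]
\end{proof}

\subsection{A coercive Chern--Weil form}

By a \emph{Chern--Weil polynomial} we mean a real linear combination of the top degree expressions
\[
\omega^{n-d}\wedge\Tr Y^{j_1}\wedge\dots\wedge\Tr Y^{j_s},\qquad j_i\geq1,\quad 2\leq d=j_1+\dots+j_s\leq n .
\]
In particular it has no constant or linear term.

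\begin{proposition}\label{prop:cal}
There are Chern--Weil polynomials $\N=\N_k$, with coefficients bounded independently of $k$, such that for large $k$:
\begin{enumerate}
\item[(i)] the quadratic part of $\N$ satisfies $\N^{(2)}(D)\geq c|D|^2-C|K(D)|^2$ for all self-adjoint $D$;
\item[(ii)] every admissible solution satisfies $\N(Y)\geq cV(Y)-C\eps^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Property (i) holds for $-\omega^{n-2}\wedge\Tr D^2$, by the Hodge--Riemann relations. It therefore holds for $N_\infty$ and for its small perturbations.

\smallskip
\emph{Setting} (a). Take $\N=-\Tr Y^2$. Choose a real number $t=O(\eps)$ with $p(tp_1)=0$, and put $\hat Y=Y-tp_1$ and $\hat\omega=(1+2p_2t)p_1=\omega+O(\eps)$. The equation becomes
\[
p_2\hat Y^2+\hat\omega\wedge\hat Y=0 .
\]
It suffices to show that $-\Tr\hat Y^2\gtrsim V(\hat Y)$. This is clear if $p_2=0$, since $\hat Y$ is then primitive for $\hat\omega$.

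Otherwise put $\Theta=\hat\omega+2p_2\hat Y=p'(Y)$. Then $\Theta^2=\hat\omega^2$. Evaluating \eqref{eq:form} on tensors $\alpha\otimes vv^*$ shows that $\Theta_v>0$. By Lemma~\ref{lem:surface}, the eigenvalues $x_1,x_2>0$ of $\Theta_v$ relative to $\hat\omega$ satisfy $x_1x_2\geq1$. So $s=x_1+x_2-2$ is non-negative, and $(x_1-1)^2+(x_2-1)^2\leq s^2+2s$. This gives
\[
p_2\,\hat\omega\wedge\hat Y_v\gtrsim V(p_2\hat Y_v)\gtrsim p_2^2\,V(\hat Y_v),
\]
because $p_2$ is bounded. Sum over a unitary basis that contains a vector $v$ with $|\hat Y_v|\gtrsim|\hat Y|$. We obtain $-\Tr\hat Y^2=p_2^{-1}\hat\omega\wedge\Tr\hat Y\gtrsim V(\hat Y)$.

\smallskip
\emph{Setting} (d), \emph{with constant coefficients}. Let $\N$ be the right-hand side of \eqref{eq:id2} without the term $j=0$. The omitted term is $O(\eps|Y|)$, and $N(Y)\gtrsim V(Y)$ by \eqref{Q}.

\smallskip
\emph{A criterion for the remaining cases.} Using unitary frames, let $\cK$ be the set of all limits of admissible solutions along sequences $k\to\infty$. It is closed. For $Y\in\cK$ we have $p_\infty(Y)=0$, and the form \eqref{eq:form} defined by $p_\infty$ is semipositive. Hence $N_\infty(Y)\geq0$. We claim that it is enough to find a Chern--Weil polynomial $M$ and a number $R$ such that:
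\begin{enumerate}
\item[($\alpha$)] $M(Y)>0$ for every non-zero $Y\in\cK$ with $N_\infty(Y)=0$;
\item[($\beta$)] for each small $\kappa>0$ there is $c_\kappa>0$ such that, for large $k$, admissible solutions with $|Y|\geq R$ satisfy $N_\infty(Y)+\kappa M(Y)\geq c_\kappa|Y|$.
\end{enumerate}
Indeed, $\N=N_\infty+\kappa M$ satisfies (i) uniformly for small $\kappa$. For $|Y|\leq1$ the equation gives $|K(Y)|\lesssim\eps+|Y|^2$. So (ii) holds for $|Y|\leq\delta$, where $\delta>0$ does not depend on $\kappa$. By ($\alpha$) we can fix $\kappa$ so small that $\N>0$ on the compact set $\cK\cap\{\delta\leq|Y|\leq R\}$. For large $k$, the polynomial $\N$ then has a positive lower bound on admissible solutions with $\delta\leq|Y|\leq R$. The range $|Y|\geq R$ is covered by ($\beta$).

Suppose that $Y\in\cK$ and $N_\infty(Y)=0$. Then each $\iota_mY$ lies in the kernel of the semipositive form, so by \eqref{eq:limit}
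\begin{equation}\label{eq:null}
q(Y)=0 .
\end{equation}

\smallskip
\emph{Setting} (b). Here
\[
q(Y)=2\omega\wedge Y+c_2Y^2,\qquad p_\infty'(Y)=\omega^2+2c_2\,\omega\wedge Y+3c_3Y^2,
\]
and multiplication by $\omega$ is injective on $(1,1)$-forms. Assume \eqref{eq:null}. If $c_2=0$, then $Y=0$. If $c_2\neq0$, then $0=c_2^2\,p_\infty(Y)=(4c_3-c_2^2)K(Y)$. So $Y$ is primitive, and $\omega\wedge Y^2=0$ by \eqref{eq:null}, which again forces $Y=0$. Thus ($\alpha$) holds for any $M$.

Let $Y$ be an admissible solution, and let $T>0$ be the trace of the form \eqref{eq:form}. Explicitly,
\[
T=r^2\,\omega\wedge p_1+2r\,\omega\wedge p_2\wedge\Tr Y+p_3U,\qquad U=\omega\wedge\big(2r\Tr Y^2+(\Tr Y)^2\big).
\]
We have $\langle\zeta,\zeta\rangle_Y\leq T|\zeta|^2$. By the Cauchy--Schwarz inequality, \eqref{eq:id0} and \eqref{eq:id1},
\[
|p_\infty'(Y)|+|q(Y)|\lesssim T+\sqrt{NT}+\eps(1+|Y|+|Y^2|).
\]
Put $W=1+N+T$. Since $c_2^2\neq3c_3$, it follows that $|Y|+|Y^2|\lesssim W$. Since $c_3\neq0$, the equation and the formula for $T$ then give $|Y^3|+|U|\lesssim W$. Define
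\[
M=c_3U+2rc_2\Tr\big(K(Y)-p_\infty(Y)\big),
\]
which is a Chern--Weil polynomial. Then $M=T-r^2+O(\eps W)$ and $N_\infty=N+O(\eps W)$. For $R$ large, $|Y|\geq R$ forces $N+T\geq2r^2$. For $\kappa\leq1$ we then have
\[
N_\infty+\kappa M\geq\tfrac\kappa2(N+T)-C\eps W ,
\]
which proves ($\beta$).

\smallskip
\emph{Setting} (c), \emph{and setting} (d) \emph{with} \eqref{L}. Let $b=\frac1r\Tr Y+(C_0+1)\omega$, which satisfies $b\geq\omega$, and let $W=b^n$. Diagonalise $b$, with eigenvalues $b_i\geq1$. The form $Y+C_0\omega$ is Griffiths semipositive and its trace is at most $rb$. Hence $|Y_{i\bar l}|\lesssim\sqrt{b_ib_l}$, and so
\[
|Y^j|\lesssim W\quad(0\leq j\leq n),\qquad \Tr K(Y)\geq c|Y|-C .
\]
Let $W_2$ be the sum of the terms of $b^n$ of degree at least two in $\Tr Y$. For a large constant $A$, the Chern--Weil polynomial $M=-\omega^{n-2}\wedge\Tr Y^2+AW_2$ satisfies $M\geq W-C(1+|Y|)$. Thus ($\beta$) will follow from
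\begin{equation}\label{eq:growth}
N_\infty(Y)\geq c|Y|-C-C\eps W .
\end{equation}
In setting (d), both \eqref{eq:growth} and ($\alpha$) follow from $N\gtrsim V(Y)$ and $N_\infty=N+O(\eps W)$.

In setting (c), put $\Theta=\omega+Y$. Then $p_\infty'(Y)=\Theta^{n-1}$ and $q(Y)=\Theta^{n-1}-\omega^{n-1}$, so
\[
N_\infty(Y)=\Tr K(Y)+\omega\wedge\Tr\Theta^{n-1}-\Tr\Theta^n .
\]
The equation gives $\Tr\Theta^n=r+O(\eps W)$. Positivity and \eqref{eq:id0} give $\omega\wedge\Tr\Theta^{n-1}\geq-C\eps W$. This proves \eqref{eq:growth}.

Finally, let $Y\in\cK$ be non-zero with $N_\infty(Y)=0$. By \eqref{eq:null}, $\Theta^{n-1}=\omega^{n-1}$, and so $K(Y)=\Theta^n-\omega^n=0$. Taking $\zeta=\iota_lY$ in \eqref{eq:id0} gives $dz_m\wedge\omega^{n-1}\wedge\bar\iota_l\Tr Y=0$ for all $l$ and $m$, so $\Tr Y=0$. Hence $M(Y)=-\omega^{n-2}\wedge\Tr Y^2>0$, which is ($\alpha$).
\end{proof}

\subsection{Slope semistability}\label{sec:ss}

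Recall the Chern--Weil formula for a saturated subsheaf $S$ with orthogonal projection $\pi$ \cite[Lemma 3.2]{Sim}. For a dimensional constant $c(n)>0$, it reads
\begin{equation}\label{eq:CW}
\rk(S)\,\mu(S)=\int_X\Tr(\pi K(h))-c(n)\|\db\pi\|^2_{L^2(h)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $h$ be admissible and $Y=\eps\F(h)$. The integral of $\N(Y)$ is a characteristic number of $E$. It is $O(\eps^2)$, because all the terms of $\N$ have degree at least two. Proposition~\ref{prop:cal} gives
\begin{equation}\label{eq:Vbound}
\int_XV(Y)\lesssim\eps^2 .
\end{equation}
We also have $|K(Y)-\eps\lambda\Id|\lesssim\eps^2+V(Y)$. This follows from the equation where $|Y|\leq1$, and is trivial elsewhere. Therefore
\begin{equation}\label{eq:L1}
\|K(h)-\lambda\Id\|_{L^1(h)}\lesssim\eps .
\end{equation}
The condition $P_{k,X}(E)=0$ implies $\int_X\lambda=\mu(E)$. The result follows from \eqref{eq:CW}, applied to the saturation of $S$.
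\end{proof}

\section{Almost Hermite--Einstein metrics in \texorpdfstring{$L^1$}{L1}}\label{sec:approx}

The estimate \eqref{eq:L1} gives no pointwise control on $h$. In this section we show that it determines $h$ outside a set of small measure, after a suitable identification of $E$ with its graded object.

\subsection{An energy inequality}

For a positive self-adjoint endomorphism $H$ we use the bounded function
\[
u(H)=(H-1)(H+1)^{-1}=1-2(H+1)^{-1}.
\]

\begin{lemma}\label{lem:energy}
Let $h'$ and $h=h'(H\cdot,\cdot)$ be metrics on a holomorphic bundle. Let $\nabla'$ be the Chern connection of $h'$, and let $u=u(H)$. Then
\[
\|\nabla'u\|^2_{L^2(h')}\leq C(n)\int_X\Tr\big(u\,(K(h)-K(h'))\big).
\]
\end{lemma}

\begin{proof}
We have $\F(h)-\F(h')=\frac{\I}{2\pi}\db(H^{-1}\partial'H)$ and $\partial'H=\frac12(1+H)\,\partial'u\,(1+H)$. By Stokes' theorem the integral equals
\[
\frac1{4\pi}\int_X\I\Tr\big((1+H^{-1})\,\partial'u\,(1+H)\wedge(\partial'u)^*\big)\wedge\omega^{n-1}.
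\]
In a unitary basis of eigenvectors of $H$, the integrand is seen to dominate a fixed multiple of $|\partial'u|^2=\frac12|\nabla'u|^2$.
\end{proof}

Since $u$ is self-adjoint for both metrics, we have $|\Tr(uA)|\leq|u|\,|A|_h$ as well as $|\Tr(uA)|\leq|u|\,|A|_{h'}$.

\subsection{A normal form}

Let $0=S_0\subset S_1\subset\dots\subset S_m=E$ be subbundles with slope stable quotients $G_j$ of slope $\mu(E)$. Let $(G,\db_0,h_0)$ be the orthogonal sum of the $G_j$, with $K(h_0)=\lambda\Id$ and Chern connection $\nabla_0$. Matrices are written in blocks with respect to this sum, and norms are taken with $h_0$ unless stated otherwise.

\begin{proposition}\label{prop:normal}
Let $h_k$ be a sequence of metrics on $E$ with $\|K(h_k)-\lambda\Id\|_{L^1(h_k)}\to0$. Along a subsequence there are smooth identifications $E\cong G$, compatible with the filtrations, under which
\[
\db_E=\db_0+\beta_k,\qquad h_k=h_0(H_k\cdot,\cdot),
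\]
where $\beta_k\to0$ in $C^\infty$ and $H_k\to\Id$ in measure.
\end{proposition}

\begin{proof}
\emph{Step 1: scaling the extensions.} Identify $E$ with $G$ by the $h_k$-orthogonal splitting. Then $h_k=h_0(D_k\cdot,\cdot)$ with $D_k$ diagonal, and $\db_E=\db_0+b_k$ with $b_k$ strictly upper triangular. By \eqref{eq:CW}, $\|b_k\|_{L^2(h_k)}\to0$. We have
\[
K(\db_0+b_k,h_k)=K(\db_0,h_k)+\ell(b_k)+O(|b_k|^2_{h_k}).
\]
Here the first term is diagonal. The term $\ell(b)$ is self-adjoint and off-diagonal, and for $i<j$ its $(i,j)$ block is linear in $b_{ij}$. Hence $K(\db_0,h_k)-\lambda\Id$ and each block of $\ell(b_k)$ tend to zero in $L^1(h_k)$.

Let $g_t=\mathrm{diag}(t^{-1},\dots,t^{-m})$ and $\db_t=g_t\circ\db_E\circ g_t^{-1}$ for $t>0$. This multiplies the $(i,j)$ block of $b_k$ by $t^{j-i}$. If $\pi_j$ is the $h_k$-orthogonal projection onto $S_j$, then
\begin{equation}\label{eq:unif}
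\sup_{0<t\leq1}\Big(\|K(\db_t,h_k)-\lambda\Id\|_{L^1(h_k)}+\sum_j\|\db_t\pi_j\|_{L^2(h_k)}\Big)\longrightarrow0 .
\end{equation}

Rescale the identification by a positive constant on each $G_j$, so that the trace of each block of $u(D_k)$ has integral zero. By Lemma~\ref{lem:energy}, $\nabla_0u(D_k)\to0$ in $L^2$. The parallel endomorphisms of $G_j$ are scalars, so the Poincar\'e inequality gives $u(D_k)\to0$ in $L^2$. Thus $D_k\to\Id$ in measure.

\smallskip
\emph{Step 2: improving a frame.} Let $0<\delta<1$. A \emph{$\delta$-frame} for $(k,t)$ is a smooth upper triangular automorphism $\psi$ of $G$, with identity diagonal blocks, such that $\beta=\psi^{-1}\circ\db_t\circ\psi-\db_0$ satisfies
\[
\db_0^*\beta=0,\qquad\|\beta\|_{C^0}\leq\delta,\qquad\int_X\min(|\psi-\Id|,1)\leq\delta .
\]
We claim that the following holds if $\delta$ is small. \emph{If $(k,t_k)$ has a $\delta$-frame for each $k$, where $t_k\leq1$, then along a subsequence it has one with $\beta\to0$ in $C^\infty$ and $\psi\to\Id$ in measure.}

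Integrability gives $\db_0\beta=-\beta\wedge\beta$. Elliptic regularity then gives $\|\beta\|_{C^l}\leq C_l\|\beta\|_{L^2}$ for all $l$. By the K\"ahler identities, $K(\db_0+\beta,h_0)=\lambda\Id+O(|\beta|^2)$. In the frame $\psi$, the metric $h_k$ is represented by $H=\psi^*D_k\psi$. Put $u=u(H)$. From Step 1, Lemma~\ref{lem:energy} and \eqref{eq:unif} we obtain
\begin{equation}\label{eq:u}
\|u\|_{L^2}^2\lesssim\delta+o(1),\qquad\|\nabla_0u\|_{L^2}\lesssim\|\beta\|_{L^2}+o(1),
\end{equation}
with constants independent of $\delta$.

Fix $j$ and use $2\times2$ blocks for the splitting $G=\bigoplus_{i\leq j}G_i\oplus\bigoplus_{i>j}G_i$. In the frame $\psi$,
\[
\pi_j=\begin{pmatrix}1&\sigma\\0&0\end{pmatrix},\qquad\sigma=H_{11}^{-1}H_{12},\qquad(\db\pi_j)_{12}=\db_0\sigma-\beta_{12}+\beta_{11}\sigma-\sigma\beta_{22}.
\]
Where $|u|\leq\frac12$, the two metrics are uniformly equivalent, and $\sigma$ is a smooth function of $u$ equal to $2u_{12}+O(|u|^2)$. On this set we therefore have
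\[
|\beta_{12}-2\db_0u_{12}|\lesssim|\db\pi_j|_{h_k}+|u|\,(|\nabla_0u|+|\beta|).
\]
The same inequality is trivial where $|u|\geq\frac12$. Since $\db_0^*\beta_{12}=0$,
\[
\|\beta_{12}\|^2_{L^2}=(\beta_{12}-2\db_0u_{12},\beta_{12})_{L^2}\leq\|\beta_{12}-2\db_0u_{12}\|_{L^1}\|\beta\|_{C^0}.
\]
Summing over $j$ and using \eqref{eq:unif} and \eqref{eq:u}, we get $\|\beta\|_{L^2}\lesssim\sqrt\delta\,\|\beta\|_{L^2}+o(1)$. For small $\delta$ it follows that $\beta\to0$ in $C^\infty$, and that $\nabla_0u\to0$ in $L^2$.

Along a subsequence, $u$ converges in $L^2$ to a parallel endomorphism of norm $O(\sqrt\delta)$. So $H$ converges in measure to a parallel positive endomorphism. The block factorisation $H=\psi^*D\psi$ is unique, depends continuously on $H$, and commutes with parallel transport. Hence $\psi$ converges in measure to a parallel automorphism $\psi_\infty$. Replacing $\psi$ by $\psi\psi_\infty^{-1}$ conjugates $\beta$ by $\psi_\infty$, which preserves the condition $\db_0^*\beta=0$. This proves the claim.

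\smallskip
\emph{Step 3: reaching $t=1$.} Fix $\delta$ as in the claim. For fixed $k$, the operator $\db_t$ tends to $\db_0$ in $C^\infty$ as $t\to0$. The linearisation of $\psi\mapsto\db_0^*\beta$ at $\psi=\Id$ and $\db_t=\db_0$ is $\db_0^*\db_0$, acting on strictly upper triangular endomorphisms. It maps onto the image of $\db_0^*$. By the implicit function theorem, $(k,t)$ has a $\delta$-frame for small $t$.

Let $t_k$ be the largest element of $\{1,\frac12,\frac14,\dots\}$ for which $(k,t_k)$ has a $\delta$-frame, and take frames $\psi$ as in the claim. Then $g_2\psi g_2^{-1}$ is a $\delta$-frame for $(k,2t_k)$ when $k$ is large. Hence $t_k=1$ for large $k$ in the subsequence, and these frames give the required identifications.
\end{proof}

\section{Curvature bounds, uniqueness and stability}\label{sec:reg}

Let $E$ be sufficiently smooth, with a filtration as in Section~\ref{sec:approx}. Let $h_k$ be admissible $P_k$-critical metrics with $k\to\infty$. By \eqref{eq:L1}, we can pass to a subsequence and use the identifications of Proposition~\ref{prop:normal}.

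\subsection{A comparison metric}

Let $\mathfrak p$ be the space of $\nabla_0$-parallel self-adjoint endomorphisms of $G$, and let $\Pi$ be the $L^2$-projection onto it. Fix $l\geq1$ and $0<\alpha<1$. For a self-adjoint endomorphism $s$ of class $C^{l+2,\alpha}$, put $g=\e^{s/2}$. Transporting by $g$, the Hermitian holomorphic bundle $(E,h_k)$ is described by
\[
\db'=g\circ(\db_0+\beta_k)\circ g^{-1},\qquad H=g^{-1}H_kg^{-1}.
\]
Let $\nabla'$ be the Chern connection of $(\db',h_0)$, and put $Y'=\eps\F(\nabla')$ and $u=u(H)$.

\begin{lemma}\label{lem:comparison}
For large $k$ there are $s_k\to0$ in $C^{l+2,\alpha}$ and $\nu_k\to0$ in $\mathfrak p$ such that
\[
p(Y')=\eps\nu_k,\qquad\Pi u=0 .
\]
\end{lemma}

\begin{proof}
Consider the maps
\[
\Psi_k\colon C^{l+2,\alpha}\oplus\mathfrak p\to C^{l,\alpha}\oplus\mathfrak p,\qquad\Psi_k(s,\nu)=(\eps^{-1}p(Y')-\nu,\ \Pi u).
\]
We have $u=1-2g(g^2+H_k)^{-1}g$. For bounded $s$, this expression and its derivatives in $s$ are bounded independently of the positive endomorphism $H_k$. Recall that $H_k\to\Id$ in measure and $\beta_k\to0$ in $C^\infty$. It follows that $\Psi_k$ converges in $C^1$, on a ball about the origin, to
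\[
\Psi(s,\nu)=\big(K(g\circ\db_0\circ g^{-1},h_0)-\lambda\Id-\nu,\ \Pi u(\e^{-s})\big).
\]
This map vanishes at the origin. Its derivative there is $(s,\nu)\mapsto(c\nabla_0^*\nabla_0s-\nu,-\frac12\Pi s)$ with $c>0$, which is an isomorphism. The inverse function theorem gives zeros of $\Psi_k$ that tend to the origin.
\end{proof}

\subsection{The two metrics coincide}

\begin{proposition}\label{prop:equal}
With $s=s_k$, we have $u=0$ for large $k$. Equivalently, $H_k=\e^{s_k}$.
\end{proposition}

\begin{proof}
Write $\nu=\nu_k$; its pointwise norm is constant. Let $\nabla=\nabla'+a$ be the Chern connection of $(H^{1/2}\circ\db'\circ H^{-1/2},h_0)$. It is unitarily equivalent to the Chern connection of $h_k$, so $Y=\eps\F(\nabla)$ is an admissible solution. Put
\[
D=Y-Y',\qquad\cV=\eps^{-2}\int_XV(D),\qquad\cE=\|\nabla'u\|^2_{L^2}.
\]
Since $|Y'|\lesssim\eps$, the estimate \eqref{eq:Vbound} gives $\cV\lesssim1$. Since $\Pi u=0$ and $\nabla'\to\nabla_0$ uniformly, the Poincar\'e inequality gives $\|u\|^2_{L^2}\lesssim\cE$. We also know that $u\to0$ in measure.

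\smallskip
\emph{Step 1: the energy.} Put $\rho=\eps^{-1}K(D)+\nu$. Where $|D|\leq1$, subtracting $p(Y')=\eps\nu$ from $p(Y)=0$ gives
\begin{equation}\label{eq:KD}
|K(D)+\eps\nu|\lesssim\eps|D|+|D|^2 .
\end{equation}
Where $|D|\geq1$, the left-hand side is $O(|D|)$. So $|\rho|\lesssim V(D)^{1/2}+\eps^{-1}V(D)$ everywhere, and for any bounded $f$,
\begin{equation}\label{eq:rho}
\int_X|f||\rho|\lesssim\eps\sqrt{\cV}\,\|f\|_{L^2}+\eps\cV\,\|f\|_{L^\infty}.
\end{equation}
Now $u$ commutes with $H^{1/2}$ and is $L^2$-orthogonal to $\nu$. Lemma~\ref{lem:energy} therefore gives $\cE\lesssim\int_X\Tr(u\rho)\lesssim\eps\sqrt{\cV\cE}+\eps\cV$. Hence
\begin{equation}\label{eq:E}
\cE\lesssim\eps\cV .
\end{equation}

\smallskip
\emph{Step 2: the obstruction.} Let $0\leq\chi\leq1$ be a fixed smooth function of $|u|^2$, equal to $1$ for $|u|\leq\frac14$ and to $0$ for $|u|\geq\frac12$. Then $1-\chi\lesssim|u|$, and $|d\chi|+|a|\lesssim|\nabla'u|$ on the support of $\chi$. We have $D=\frac{\I\eps}{2\pi}(d^{\nabla'}a+a\wedge a)$. For an endomorphism-valued $(n-1,n-1)$-form $\Phi$ of class $C^1$, Stokes' theorem gives
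\begin{equation}\label{eq:local}
\Big|\int_X\chi\Tr(\Phi\wedge D)\Big|\lesssim\eps\Big(\|\Phi\|_{L^\infty}\,\cE+\|d^{\nabla'}\Phi\|_{L^\infty}\sqrt\cE\Big).
\end{equation}
Take $\Phi=\nu\,\omega^{n-1}$, for which both norms are $O(|\nu|)$. Then
\[
|\nu|^2\int_X\chi=\int_X\chi\Tr(\nu\rho)-\eps^{-1}\int_X\chi\Tr(\Phi\wedge D)\lesssim|\nu|\big(\eps\sqrt\cV+\eps\cV+\cE+\sqrt\cE\big).
\]
The integral of $\chi$ tends to the volume of $X$. Using \eqref{eq:E} and $\cV\lesssim1$, we conclude that
\begin{equation}\label{eq:nu}
|\nu|^2\lesssim\eps\cV .
\end{equation}

\smallskip
\emph{Step 3: the Chern--Weil form.} Let $\N$ be as in Proposition~\ref{prop:cal}, and now write its differential at $Y'$ as $D\mapsto\Tr(\Phi\wedge D)$. The form $\Phi$ is a sum of powers of $Y'$ multiplied by closed scalar forms. So $d^{\nabla'}\Phi=0$ by the Bianchi identity. Moreover $|\Phi|\lesssim\eps$, since $\N$ has no linear term. We claim that
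\begin{equation}\label{eq:relative}
\N(Y)-\N(Y')-\Tr(\Phi\wedge D)\geq cV(D)-C\eps^2|\nu|^2 .
\end{equation}
For $|D|\leq1$, the left-hand side is $\N^{(2)}(D)+O((\eps+|D|)|D|^2)$. By Proposition~\ref{prop:cal}(i) and \eqref{eq:KD}, the claim holds for $|D|\leq\delta$, where $\delta>0$ is small and fixed. For $|D|\geq\delta$, Proposition~\ref{prop:cal}(ii) gives $\N(Y)\gtrsim|D|$, while the other two terms on the left are $O(\eps|D|)$. This proves \eqref{eq:relative}.

The forms $\N(Y)$ and $\N(Y')$ have the same integral, because $\nabla$ and $\nabla'$ are connections on the same bundle. Integrate \eqref{eq:relative}, and apply \eqref{eq:local} and the inequality $|D|\leq V(D)^{1/2}+V(D)$. This gives
\begin{align*}
\eps^2\cV&\lesssim\eps^2|\nu|^2+\Big|\int_X\chi\Tr(\Phi\wedge D)\Big|+\eps\int_X|u||D|\\
&\lesssim\eps^2\big(|\nu|^2+\cE+\sqrt{\cE\cV}+\eps\cV\big).
\end{align*}
By \eqref{eq:E} and \eqref{eq:nu} we obtain $\cV\lesssim\sqrt\eps\,\cV$. Thus $\cV=0$ for large $k$. Then $\cE=0$ by \eqref{eq:E}, and $u=0$.
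\end{proof}

\subsection{Morphisms and subsheaves}

Uniqueness and stability both follow from one Bochner formula.

\begin{lemma}\label{lem:bochner}
Let $\varphi\colon(E',h')\to(E,h)$ be a holomorphic map of Hermitian bundles. Suppose that $|\F(h)|$ and $|\F(h')|$ are at most $A$. Then, for $k$ large in terms of $A$ and the ranks,
\[
\int_X\Tr\Big(\big(P_k(\F(h))\,\varphi-\varphi\,P_k(\F(h'))\big)\varphi^*\Big)\geq c\,k^{n-1}\|\nabla\varphi\|^2_{L^2}.
\]
\end{lemma}

\begin{proof}
Write $\F$ and $\F'$ for the two curvatures. Then $\frac{\I}{2\pi}\db\partial\varphi=\F\varphi-\varphi\F'$, and
\[
\F^j\varphi-\varphi\F'^j=\sum_{a+b=j-1}\F^a\wedge(\F\varphi-\varphi\F')\wedge\F'^b .
\]
By the Bianchi identity and Stokes' theorem, the integral equals
\[
\frac1{2\pi}\int_X\sum_{j\geq1}\sum_{a+b=j-1}k^{n-j}p_j\wedge\I\Tr\big(\F^a\wedge\partial\varphi\wedge\F'^b\wedge(\partial\varphi)^*\big).
\]
The term $j=1$ is positive and dominates the others.
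\end{proof}

\begin{lemma}\label{lem:JH}
If $E$ is sufficiently smooth, every saturated subsheaf $S$ of slope $\mu(E)$ belongs to a filtration by subbundles with slope stable quotients of slope $\mu(E)$.
\end{lemma}

\begin{proof}
We show by induction on the rank that $S$ and $E/S$ are locally free and are either zero or sufficiently smooth. Let $S_1$ be the first step of a filtration of $E$ as in the statement. We may assume $S\neq E$. Then $E/S$ is torsion-free and semistable of slope $\mu(E)$, so the map $S_1\to E/S$ is zero or injective.

In the first case, apply the inductive hypothesis to $S/S_1\subset E/S_1$. In the second case $S$ embeds in $E/S_1$. By semistability it agrees with its saturation there outside codimension two. Since $S$ is reflexive, it is saturated in $E/S_1$, and the inductive hypothesis applies. Finally, $E/S$ is an extension of $E/(S+S_1)$ by $S_1$.
\end{proof}

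\begin{proof}[Proof of Theorem~\ref{thm:main}(2)--(4)]
By Propositions~\ref{prop:normal} and~\ref{prop:equal}, every subsequence has a further subsequence along which
\begin{equation}\label{eq:final}
(E,h_k)\cong\big(G,\ \db_0+\beta_k,\ h_0(\e^{s_k}\cdot,\cdot)\big),\qquad\beta_k,\ s_k\to0\ \text{ in }C^{l+2}.
\end{equation}
Since $l$ is arbitrary, this proves (2).

Let $h_k'$ be other admissible solutions along any subsequence. By (2), both families have bounded curvature. Lemma~\ref{lem:bochner} shows that for large $k$ the identity $(E,h_k')\to(E,h_k)$ is parallel. Then $h_k'=h_k(g\cdot,g\cdot)$ with $g$ parallel, hence holomorphic. This proves (3).

For (4), we have
\[
P_{k,X}(S)=k^{n-1}\rk(S)\,(\mu(S)-\mu(E))+O(k^{n-2}),
\]
so we may assume that $\mu(S)=\mu(E)$. By Lemma~\ref{lem:JH} we can choose the filtration to contain $S$. The identifications in \eqref{eq:final} preserve the filtration, so the metrics induced on $S$ have uniformly bounded curvature. Apply Lemma~\ref{lem:bochner} to the inclusion $\varphi\colon S\to E$. Since $\varphi^*\varphi=\Id_S$, it gives
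\[
-P_{k,X}(S)\geq c\,k^{n-1}\|\nabla\varphi\|^2_{L^2}.
\]
If $P_{k,X}(S)=0$, then $S$ is parallel and is a holomorphic direct summand.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The correspondence at large volume}

\begin{proof}[Proof of Corollary~\ref{cor:KH}]
Assume (1). Then $E$ is slope semistable, hence sufficiently smooth. We use the existence part of \cite[Theorem 1.1]{DMS}: a simple, sufficiently smooth, asymptotically stable bundle has a uniformly bounded family of $Z_k$-critical connections for all large $k$. They are perturbations of the connection on $\mathrm{Gr}(E)$, and their curvature is bounded. This result covers \eqref{eq:leung}, which is a $Z$-critical equation by \cite[Example 3.13]{Del2}. For these solutions $Y=O(\eps)$, so they satisfy all the positivity conditions of Definition~\ref{def:adm}. This gives (2), and (2) clearly implies (3).

Assume (3). By Theorem~\ref{thm:main}(1), $E$ is slope semistable, hence sufficiently smooth. Let $S$ be saturated with $0<\rk S<r$. Since $E$ is simple, Theorem~\ref{thm:main}(4) gives $P_{k,X}(S)<0$ for an unbounded set of $k$. Up to a positive factor, $P_{k,X}(S)$ is a polynomial in $k$. So it is negative for all large $k$. Uniqueness up to scale follows from Theorem~\ref{thm:main}(3).
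\end{proof}

Collins and Zhang \cite{CZ} argue that, in higher rank, \eqref{eq:dhym} should be supplemented by the constraint
\begin{equation}\label{eq:CZ}
\Re\big(\e^{-\I\theta_k}(k\omega+\I\F(h))^n\big)>0 .
\end{equation}
Solutions with bounded curvature satisfy \eqref{eq:CZ} for large $k$. The next lemma shows that, on surfaces, Theorem~\ref{thm:main} and Corollary~\ref{cor:KH} hold for their system with no further positivity assumption.

\begin{lemma}\label{lem:CZ}
If $n=2$ and $\cos\theta_k>0$, every solution of \eqref{eq:dhym} and \eqref{eq:CZ} is Griffiths $P_k$-positive.
\end{lemma}

\begin{proof}
Write $\theta=\theta_k$. We have $p(y)=\frac12\Im(\e^{-\I\theta}(\omega+\I y)^2)$. The form $\Theta=p'(Y)=\cos\theta\,\omega+\sin\theta\,Y$ satisfies $\Theta^2=\omega^2$. The endomorphism $Z=\e^{-\I\theta}(\omega+\I Y)^2$ is self-adjoint and positive, and $2\omega\wedge Y=Z\sin\theta$. So
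\[
\omega\wedge\Theta=\cos\theta\,\Id+\tfrac12Z\sin^2\theta>0 .
\]
In any unitary coframe, the coefficients $A=\Theta_{1\bar1}$ and $B=\Theta_{2\bar2}$ therefore satisfy $A+B>0$ and
\[
AB+BA=2\,\Id+\Theta_{1\bar2}\Theta_{1\bar2}^*+\Theta_{1\bar2}^*\Theta_{1\bar2}>0 .
\]
If $Av=xv$ with $|v|=1$, then $x$ and $h(Bv,v)$ have positive sum and positive product. Hence $A>0$. As the coframe is arbitrary, $\Theta_v>0$ for all $v$. Finally,
\[
\langle\alpha\otimes g,\alpha\otimes g\rangle_Y=\tfrac{\I}2\,\alpha\wedge\bar\alpha\wedge\Tr\big(\Theta\,(gg^*+g^*g)\big),
\]
which is positive for $\alpha\otimes g\neq0$.
\end{proof}

\subsection{Finite volume and equivariance}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The form $\Theta=\F(h)+\gamma_1$ satisfies $\Theta^2=\eta\otimes\Id$ and $\Theta_v>0$. By Lemma~\ref{lem:surface}, $\Theta_v^2\geq\eta$. By Yau's theorem \cite{Yau}, there is a K\"ahler form $\omega_\alpha\in\alpha$ with $\omega_\alpha^2=t\eta$, where $t=\alpha^2/\int_X\eta$. The inequality between arithmetic and geometric means gives $\Theta_v\wedge\omega_\alpha\geq\sqrt t\,\eta$ for all unit vectors $v$.

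Let $\pi$ be the orthogonal projection onto the kernel of $E\to Q$. By \eqref{eq:CW} for $\omega_\alpha$,
\[
\big(c_1(Q)+\rk(Q)[\gamma_1]\big)\cdot\alpha\geq\int_X\Tr\big((\Id-\pi)\Theta\big)\wedge\omega_\alpha\geq\rk(Q)\sqrt t\int_X\eta ,
\]
which is the required inequality.

For fixed $\alpha$, the inequality is a lower bound for the least slope of a quotient of $E$. This least slope is attained by the last quotient of the Harder--Narasimhan filtration. That filtration is unique, so it is equivariant when $E$ is.
\end{proof}

In \cite{DNST}, a bundle with $P_X(E)=0$ is called $P$-stable if $P_X(S)<0$ for all saturated subsheaves with $0<\rk S<r$. This condition cannot replace the one in Theorem~\ref{thm:surface}.

\begin{proposition}\label{prop:empty}
Let $X$ be a projective surface and $P_X(E)=0$. If $r\geq2$ and $\gamma_2>0$, or if $r\geq3$ and $\gamma_2<0$, then $E$ is not $P$-stable.
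\end{proposition}

\begin{proof}
Let $L$ be ample and $m$ large. The bundle $E\otimes L^m$ is globally generated, so a general section has finitely many zeros, and none if $r\geq3$. It defines a saturated subsheaf $L^{-m}\subset E$, with
\[
P_X(L^{-m})=\tfrac12\gamma_2m^2L^2+O(m).
\]
This proves the first case. If $r\geq3$, the same argument for $E^*$ gives a surjection $E\to L^m$. Its kernel $S$ has $P_X(S)=-\frac12\gamma_2m^2L^2+O(m)$, which proves the second case.
\end{proof}

\begin{example}
Let $E$ be the tangent bundle of $\mathbb P^2$, let $\omega\in c_1(\cO(1))$ be the Fubini--Study form, and let $P(x)=\frac12x^2-\frac34\omega^2$. Then $P_X(E)=0$. By the description in \cite[\S3.2]{DNST}, the saturated equivariant subsheaves of rank one are isomorphic to $\cO(1)$ or $\cO$. On them $P_X$ takes the values $-\frac14$ and $-\frac34$, so $E$ is equivariantly $P$-stable. It is ample, so it is $P$-positive with respect to quotients on every curve. Nevertheless it is not $P$-stable, by Proposition~\ref{prop:empty}.

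The Fubini--Study metric on $E$ is $P$-critical, by homogeneity. It is also $P$-positive, because its curvature is Nakano semipositive and dual Nakano positive. So the rank two stability theorem quoted in \cite[\S1.1]{DNST} from \cite{KS} should be read as a statement about subbundles.
\end{example}

\end{document}
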